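\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Curvature and dimension of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blachar, Pajot and Salez conjectured that a $d$-regular graph which satisfies the Bakry--\'Emery condition $CD(0,\infty)$ must satisfy $CD(0,d)$. We decide this conjecture for every degree: it is true for $d\le 4$ and false for all $d\ge 5$. For each $d\ge 15$ we construct a Cayley graph of degree $d$ with non-negative curvature which satisfies $CD(0,n)$ for no finite $n$. We also show that, below curvature $2$, the elementary trade-off between curvature and dimension cannot be improved, even for Cayley graphs.
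\end{abstract}

\section{Introduction}

A Riemannian manifold comes with a dimension, and many consequences of a Ricci curvature bound depend on it. For a graph, the dimension has to be part of the hypothesis. The curvature-dimension condition $CD(K,n)$ of Bakry and \'Emery \cite{BE85}, brought to graphs in \cite{Sch99,LY10}, expresses that the curvature is at least $K$ and the dimension is at most $n$ (definitions are in \S\ref{sec:prelim}). Since a vertex of degree $d$ has only $d$ directions leaving it, one may suspect that for a regular graph the dimension comes for free.

Interest in this question comes from volume growth. Cushing, Liu and Peyerimhoff \cite{CLP20} asked whether $CD(0,\infty)$ forces polynomial growth when the degrees are bounded. M\"unch \cite{Mu19} and Pajot and Russ \cite{PR25} proved volume doubling under $CD(0,n)$ with $n$ finite. Blachar, Pajot and Salez \cite{BPS26} then discovered that $CD(0,\infty)$ implies $CD(0,d)$ if the graph is \emph{edge-regular}, meaning that it is $d$-regular and all edges lie in the same number of triangles. They found a non-regular graph on seven vertices which satisfies $CD(0,\infty)$ and has no finite dimension. They did not find a regular one, and they conjectured that every $d$-regular graph satisfying $CD(0,\infty)$ satisfies $CD(0,d)$ \cite[Conjecture 2]{BPS26}. Volume doubling has since been derived from $CD(0,\infty)$ alone by Guo, Huang and Huang \cite{GHH26}; see also \cite{DLZ26}. To the best of our knowledge the conjecture itself has remained open. We decide it in every degree.

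\begin{theorem}\label{thm:main}
If $d\le 4$, every $d$-regular graph satisfying $CD(0,\infty)$ satisfies $CD(0,d)$. For every $d\ge5$ there is a finite $d$-regular graph which satisfies $CD(0,\infty)$ but not $CD(0,d)$. For $d\ge 6$ it may be taken to be a Cayley graph.
\end{theorem}

The cubic graphs of non-negative curvature were classified in \cite{CKLLS22}. Our argument for $d\le4$ does not go through a classification.

One might try to repair the conjecture by replacing $d$ with a larger function of the degree. No such function exists.

\begin{theorem}\label{thm:infinite}
For every $d\ge 15$ there is a finite Cayley graph of degree $d$ which satisfies $CD(0,\infty)$, and does not satisfy $CD(0,n)$ for any $n<\infty$.
\end{theorem}

A second attempt would be to assume more curvature. On a $d$-regular graph the Cauchy--Schwarz inequality gives $(\Delta f)^2\le 2d\,\Gamma(f)$, and hence
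\begin{equation}\label{eq:trivial}
CD(K,\infty)\ \Longrightarrow\ CD(K-2d/n,\,n).
\end{equation}
So $CD(2,\infty)$ always implies $CD(0,d)$. For $K<2$, edge-regular graphs do much better than (\ref{eq:trivial}), by \cite[Theorem 2]{BPS26}. General regular graphs do not.

\begin{theorem}\label{thm:sharp}
Let $K<2$ and $0<\varepsilon<1$. There is a finite Cayley graph, of some degree $d$, which satisfies $CD(K,\infty)$, and which satisfies $CD(K',n)$ only if
\[
K'\le K+\varepsilon-(1-\varepsilon)\frac{2d}{n}\,.
\]
In particular, $CD(K,\infty)$ implies $CD(0,d)$ for all regular graphs if and only if $K\ge2$.
\end{theorem}

All our examples arise from a Cartesian product by rewiring each copy of one factor in a different way. The rewiring destroys some $4$-cycles and lowers the curvature. When the edges of one factor lie in more triangles than those of the other, it lowers the curvature in a direction $f$ with $\Delta f\neq0$, and this raises the dimension.

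The rest of this section sets up the local computations. The examples are in Section~\ref{sec:examples}, and the positive part of Theorem~\ref{thm:main} is proved in Section~\ref{sec:four}. In Section~\ref{sec:blow} we characterize the regular graphs satisfying $CD(0,d)$ as those whose curvature stays non-negative when vertices are duplicated.

\subsection{Preliminaries}\label{sec:prelim}

All graphs are simple and regular, of finite positive degree. For functions $f,g$ on the vertices, put
\[
\Delta f(x)=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr),\qquad
\Gamma(f,g)(x)=\frac12\sum_{y\sim x}\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr).
\]
Write $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$. For $K\in\R$ and $0<n\le\infty$, the condition $CD(K,n)$ holds at $x$ if
\[
\Gamma_2(f)(x)\ge K\,\Gamma(f)(x)+\frac1n\bigl(\Delta f(x)\bigr)^2\qquad\text{for all }f.
\]
The graph satisfies $CD(K,n)$ if this holds at every vertex.

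Fix a vertex $x$ of a $d$-regular graph. Let $N$ be the set of its neighbors, and $N_2$ the set of vertices at distance two from it. For $v\in N$ let $t_v$ be the number of triangles containing the edge $xv$. For $u\in N_2$ let $B_u\subseteq N$ be the set of common neighbors of $u$ and $x$. For distinct $v,w\in N$ define
\[
c_{vw}=2\cdot\mathbf 1_{v\sim w}+\sum_{u\in N_2:\ v,w\in B_u}\frac{2}{|B_u|}\,.
\]
The \emph{local form} at $x$ is the quadratic form on $\R^N$ given by
\begin{equation}\label{eq:Q}
Q(f)=\sum_{v\in N}\Bigl(2+\frac{t_v}{2}\Bigr)f_v^2+\sum_{\{v,w\}\subseteq N}(c_{vw}-1)(f_v-f_w)^2 .
\end{equation}
Sums over $\{v,w\}$ always run over unordered pairs of distinct vertices. The next lemma rearranges a formula of Klartag, Kozma, Ralli and Tetali \cite{KKRT16}. The form $Q$ is a version of the curvature matrix of \cite{Si21,CKLP22}.

\begin{lemma}\label{lem:Q}
The condition $CD(K,n)$ holds at $x$ if and only if
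\[
Q(f)\ge K\sum_v f_v^2+\frac2n\Bigl(\sum_v f_v\Bigr)^2\qquad\text{for all }f\in\R^N .
\]
\end{lemma}

\begin{proof}
We may assume $f(x)=0$, so that $2\Gamma(f)(x)=\sum_v f_v^2$ and $\Delta f(x)=\sum_v f_v$. For a $d$-regular graph, the expansion of $\Gamma_2$ in \cite[\S1.1]{KKRT16} reads
\begin{align*}
2\Gamma_2(f)(x)={}&\frac12\sum_{u\in N_2}\sum_{v\in B_u}(f_u-2f_v)^2+\Bigl(\sum_v f_v\Bigr)^2+(2-d)\sum_v f_v^2\\
&+\sum_{\{v,w\}\subseteq N,\ v\sim w}\Bigl(2(f_v-f_w)^2+\frac{f_v^2+f_w^2}{2}\Bigr).
\end{align*}
Each $f_u$ with $u\in N_2$ is free, and the minimum of its term is $E_{B_u}(f)$. Here, with $\bar f_B$ denoting the average of $f$ on $B$,
\begin{equation}\label{eq:EB}
E_B(f)=2\sum_{v\in B}(f_v-\bar f_B)^2=\frac{2}{|B|}\sum_{\{v,w\}\subseteq B}(f_v-f_w)^2 .
\end{equation}
Since $(\sum_v f_v)^2-d\sum_v f_v^2=-\sum_{\{v,w\}}(f_v-f_w)^2$, the minimum of $2\Gamma_2(f)(x)$ for given values on $N$ is $Q(f)$.
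\end{proof}

We now describe the construction behind the examples. Let $F$ be a regular graph. For each vertex $i$ of $F$ let $H_i$ be a graph on a fixed set $W$, all the $H_i$ being regular of one degree. Their \emph{twisted product} has vertex set $V(F)\times W$ and edges
\[
(i,x)\sim(i',x)\ \text{ if $ii'$ is an edge of }F,\qquad
(i,x)\sim(i,y)\ \text{ if $xy$ is an edge of }H_i .
\]
We call $F$ the \emph{base} and the $H_i$ the \emph{layers}.

\begin{lemma}\label{lem:twist}
Let $Q^F$ be the local form of $F$ at $i$, and $Q^H$ that of $H_i$ at $x$. Denote by $\alpha_{i'}$ and $\beta_y$ the values of a function at the neighbors $(i',x)$ and $(i,y)$ of $(i,x)$. Then the local form of the twisted product at $(i,x)$ is
\[
Q^F(\alpha)+Q^H(\beta)-\sum(\alpha_{i'}-\beta_y)^2,
\]
where the sum is over those pairs of neighbors for which $xy$ is not an edge of $H_{i'}$.
\end{lemma}

\begin{proof}
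No neighbor $(i',x)$ is adjacent to a neighbor $(i,y)$. A vertex $(i'',x)$ with $i''\ne i$ can be adjacent only to neighbors of the first kind, and a vertex $(i,z)$ with $z\ne x$ only to neighbors of the second kind. A vertex $(i',y)$ with $i'\neq i$ and $y\neq x$ can be adjacent only to the neighbors $(i',x)$ and $(i,y)$. So the numbers $t_v$, and the numbers $c_{vw}$ for two neighbors of the same kind, are as in $F$ and $H_i$. For the mixed pair $(i',x)$, $(i,y)$ we have $c=1$ if $xy$ is an edge of $H_{i'}$, and $c=0$ otherwise.
\end{proof}

Because of the following corollary, it suffices to construct each example in its smallest degree.

\begin{corollary}\label{cor:raise}
Let $G$ be $d$-regular and satisfy $CD(0,\infty)$, and let $G'$ be its Cartesian product with $K_2$. Then $G'$ satisfies $CD(0,\infty)$. If $G$ fails $CD(0,n)$ then so does $G'$, and if $G$ fails $CD(0,d)$ then $G'$ fails $CD(0,d+1)$. If $G$ is a Cayley graph then so is $G'$.
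\end{corollary}

\begin{proof}
The local form of $G'$ is $2\alpha^2+Q(\beta)$, where $Q$ is that of $G$. This gives the first two claims. Suppose that $Q(\beta)<2\sigma^2/d$, where $\sigma=\sum_y\beta_y$. With $\alpha=\sigma/d$ we get
\[
2\alpha^2+Q(\beta)<\frac{2(d+1)\sigma^2}{d^2}=\frac{2}{d+1}(\alpha+\sigma)^2 .
\]
For the last claim, multiply the group by $\Z_2$.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples, together with Corollary~\ref{cor:raise}, give the negative part of Theorem~\ref{thm:main}. The third is a family which gives Theorems~\ref{thm:infinite} and~\ref{thm:sharp}.

\subsection{A graph of degree five}

Let $H$ be the graph on the ten vertices $a_1,a_2,b_1,b_2,u_0,u_1,u_2,v_0,v_1,v_2$ with edges
\[
a_1a_2,\qquad b_1b_2,\qquad a_iu_j\text{ and }b_iv_j\ \text{ for all }i,j,\qquad u_iv_j\ \text{ for }i\ne j .
\]
Let $H'$ be obtained from $H$ by replacing the edges $a_iu_i$ and $b_iv_i$ with $a_ib_i$ and $u_iv_i$, for $i=1,2$. Both graphs are $4$-regular. Let $G_5$ be the twisted product with base $K_2$ and layers $H$ and $H'$. It is $5$-regular and has twenty vertices.

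\begin{theorem}
The graph $G_5$ satisfies $CD(0,\infty)$, and fails $CD(0,n)$ for every $n<37/7$. In particular it fails $CD(0,5)$.
\end{theorem}

\begin{proof}
At a vertex $x$ of either layer there is at most one edge $xy$ which is absent from the other layer. Let $R$ be the local form of the layer at $x$, and let $\alpha$ be the value at the other copy of $x$. By Lemma~\ref{lem:twist}, the local form of $G_5$ is $2\alpha^2+R$ if there is no such edge. Otherwise it is
\begin{equation}\label{eq:five}
2\alpha^2+R-(\alpha-f_y)^2=(\alpha+f_y)^2+R-2f_y^2 .
\end{equation}
Both layers are invariant under exchanging the indices $1$ and $2$, and under the simultaneous exchange $a\leftrightarrow b$, $u\leftrightarrow v$. This leaves six vertices to check. The table lists, within the layer, the edges among the neighbors of $x$ and the sets $B_u$ of size at least two.
\[
\begin{array}{c|c|c|l|l}
\text{layer}&x&y&\text{edges}&\text{sets }B_u\\ \hline
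H&a_1&u_1&a_2u_0,\ a_2u_1,\ a_2u_2&u_0u_1,\ u_0u_2,\ u_1u_2\\
H&u_1&a_1&a_1a_2&a_1a_2v_0,\ a_1a_2v_2,\ v_0v_2,\ v_0v_2\\
H&u_0&-&a_1a_2&a_1a_2v_1,\ a_1a_2v_2,\ v_1v_2,\ v_1v_2\\
H'&a_1&b_1&a_2u_0&a_2b_1,\ u_2b_1,\ u_0u_2,\ u_0u_2b_1\\
H'&u_1&v_1&\text{none}&a_2v_1v_2,\ a_2v_0v_1,\ v_0v_1v_2,\ v_0v_2\\
H'&u_0&-&a_1a_2&a_1v_1v_2,\ a_2v_1v_2,\ a_1v_2,\ a_2v_1
\end{array}
\]

In the first row all $c_{vw}\ge1$, so $R\ge2f_y^2$. In the sixth row all $c_{vw}\ge 2/3$, so $R\ge(2-\frac43)\sum f_v^2$. In the fifth row $c_{vw}=4/3$ for the pairs containing $v_1$, and $c_{vw}\ge2/3$ for the others. Hence $R-2f_{v_1}^2\ge\sum_{v\ne v_1}f_v^2$.

In the fourth row, call the values at $a_2,u_0,u_2,b_1$ respectively $z_1,z_2,z_3,z_4$. Then
\begin{align*}
R-2z_4^2&=\tfrac52z_1^2+\tfrac52z_2^2+2z_3^2+(z_1-z_2)^2-(z_1-z_3)^2\\
&\qquad+\tfrac23(z_2-z_3)^2-\tfrac13(z_2-z_4)^2+\tfrac23(z_3-z_4)^2\\
&=\tfrac13(z_2-2z_3+z_4)^2+(z_1+z_3)^2+(z_1-z_2)^2+\tfrac12z_1^2+\tfrac52z_2^2\ \ge\ 0 .
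\end{align*}

In the second row, write the values at $a_1,a_2$ as $p+s$, $p-s$, and those at $v_0,v_2$ as $q+r$, $q-r$. We have $c_{a_1a_2}=10/3$ and $c_{v_0v_2}=2$, while $c=2/3$ for the other four pairs. Therefore
\[
R=5p^2+4q^2-\tfrac43(p-q)^2+13s^2+\tfrac{20}3r^2=3p^2+\tfrac23(p+2q)^2+13s^2+\tfrac{20}{3}r^2 .
\]
This is non-negative, which also settles the third row. Since $f_y=p+s$, the form (\ref{eq:five}) equals
\[
Q=(\alpha+p+s)^2+\tfrac23(p+2q)^2+7s^2+(p-2s)^2+\tfrac{20}{3}r^2\ge0 .
\]
So $G_5$ satisfies $CD(0,\infty)$.

The five linear forms in the last display are independent, and the sum of the values at the five neighbors is
\[
\alpha+2p+2q=(\alpha+p+s)+(p+2q)-s .
\]
By the Cauchy--Schwarz inequality and its equality case, the maximum of $(\alpha+2p+2q)^2/Q$ is $1+\frac32+\frac17=\frac{37}{14}$. By Lemma~\ref{lem:Q}, $CD(0,n)$ fails at this vertex when $n<37/7$.
\end{proof}

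\subsection{A cycle of octahedra}

Take the base to be the $4$-cycle on $\Z_4$, and let $W=\Z_6$. For even $i$ let $H_i$ be the complete graph on $W$ without the edges $01,23,45$. For odd $i$ omit $12,34,50$ instead. Call the twisted product $G_6$. The maps $(i,x)\mapsto(i+s,x+t)$ with $s\equiv t\pmod 2$, together with $(i,x)\mapsto(i,1-x)$, generate a group of $24$ automorphisms which is transitive on the $24$ vertices. So $G_6$ is a Cayley graph of degree $6$.

\begin{theorem}\label{thm:six}
The graph $G_6$ satisfies $CD(0,n)$ if and only if $n\ge128/21$. In particular it satisfies $CD(0,\infty)$ but not $CD(0,6)$.
\end{theorem}

\begin{proof}
We work at $(0,0)$. Its neighbors in $H_0$ are $2,3,4,5$, each with $t_v=2$. We have $c_{23}=c_{45}=1/2$, and $c=5/2$ for the other four pairs. Of the edges at $0$, only $05$ is absent from the adjacent layers. The local form of the base is $2\alpha_1^2+2\alpha_3^2$. With $\beta=(\beta_2,\beta_3,\beta_4,\beta_5)$, Lemma~\ref{lem:twist} gives
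\[
Q=(\alpha_1+\beta_5)^2+(\alpha_3+\beta_5)^2+\frac12\,\beta^{T}
\begin{pmatrix}11&1&-3&-3\\1&11&-3&-3\\-3&-3&11&1\\-3&-3&1&3\end{pmatrix}\beta .
\]
The leading principal minors of the matrix are $11$, $120$, $1140$ and $1680$, so $Q$ is positive definite.

Let $g$ be given by $\alpha_1=\alpha_3=33$ and $\beta=(2,2,6,-12)$. The bilinear form of $Q$ satisfies $Q(g,f)=21\sum_vf_v$ for every $f$. The entries of $g$ add up to $64$, so $Q(g)=21\cdot64$. By Cauchy--Schwarz, $Q(f)\ge\frac{21}{64}(\sum_vf_v)^2$, with equality for $f=g$. (Up to scaling, $g$ is a height function in the sense of \cite[Lemma 1]{BPS26}.) Now apply Lemma~\ref{lem:Q}.
\end{proof}

\subsection{A clique of bipartite graphs}

Let $k\ge6$, let $q$ be a positive multiple of $k$, and let $j\ge1$. Let $A$ be the subgroup of order $k$ in $\Z_q$, and take as base the complete graph on $A$. For $i\in A$ the layer $H_i$ has vertex set $\Z_q\times\{0,1\}\times\Z_j$ and edges
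\[
(a,0,\tau)\sim(a',1,\tau')\quad\text{ if }a+a'\ne i .
\]
Denote the twisted product by $G(k,q,j)$. The layers have degree $m=j(q-1)$, and the product has degree $d=k-1+m$.

This is a Cayley graph. Indeed, for $x_0,x_1\in\Z_q$ with $x_0+x_1\in A$, and for $\sigma\in\Z_j$, the map
\[
(i;a,e,\tau)\longmapsto(i+x_0+x_1;\,a+x_e,\,e,\,\tau+\sigma)
\]
is an automorphism. Together with $e\mapsto1-e$, these maps generate a transitive group of order $2kqj$, which is the number of vertices.

We compute at $(0;0,0,0)$. A function on its neighbors consists of values $\alpha_i$ for $i\in A\setminus\{0\}$, and values $\beta_{a\tau}$ at $(0;a,1,\tau)$ for $a\ne0$ and $\tau\in\Z_j$. Let $\bar\beta$ be the average of the $\beta_{a\tau}$, and let $V(\beta)=\sum(\beta_{a\tau}-\bar\beta)^2$.

\begin{lemma}\label{lem:family}
The local form of $G(k,q,j)$ satisfies
\[
Q\ \ge\ \Bigl(1+\frac k2\Bigr)\sum_i\alpha_i^2+2\sum_{a,\tau}\beta_{a\tau}^2+\frac m2V(\beta)-\sum_{i\in A\setminus\{0\}}\ \sum_{\tau}(\alpha_i-\beta_{i\tau})^2 ,
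\]
with equality when $\alpha$ and $\beta$ are both constant.
\end{lemma}

\begin{proof}
In the base we have $t_v=k-2$ and $c_{vw}=2$. So $Q^F\ge(1+k/2)\sum\alpha_i^2$, with equality for constants.

The layer $H_0$ has no triangles. For $b\neq0$, the vertex $(b,0,\sigma)$ is adjacent to the $j(q-2)$ neighbors $(a,1,\tau)$ of $(0,0,0)$ with $a\ne-b$. Any two neighbors of $(0,0,0)$ share at least $j(q-3)$ such vertices. Therefore $c_{vw}\ge2(q-3)/(q-2)\ge3/2$ in the layer. This gives $Q^H\ge2\sum\beta_{a\tau}^2+\frac m2V(\beta)$, again with equality for constants.

Finally, the edge from $(0,0,0)$ to $(a,1,\tau)$ is absent from $H_i$ exactly when $a=i$. Now use Lemma~\ref{lem:twist}.
\end{proof}

\begin{theorem}\label{thm:family}
Let $j\ge2$ and $k=4j-2$. Then $G(k,k,j)$ satisfies $CD(0,\infty)$, and does not satisfy $CD(0,n)$ for any finite $n$.
\end{theorem}

\begin{proof}
Here $A=\Z_q$ and $1+k/2=2j$, so Lemma~\ref{lem:family} gives
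\[
Q\ge\sum_{i\ne0}\sum_\tau\Bigl(2\alpha_i^2+2\beta_{i\tau}^2-(\alpha_i-\beta_{i\tau})^2\Bigr)=\sum_{i\ne0}\sum_\tau(\alpha_i+\beta_{i\tau})^2\ge0 .
\]
For $\alpha\equiv-1$ and $\beta\equiv1$ there is equality throughout, while the values add up to $(k-1)(j-1)\ne0$.
\end{proof}

The graph $G(6,6,2)$ has $144$ vertices and degree $15$. Theorem~\ref{thm:infinite} thus follows from Theorem~\ref{thm:family} and Corollary~\ref{cor:raise}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose a positive integer $s$ with $2-1/s>K$. Then choose $\eta\in(0,1)$ so that
\[
K_1:=2-\frac{1}{s(1-\eta)}\in(K,K+\varepsilon).
\]
Finally fix $\eta'\in(\eta,1)$ and $\delta>0$ with $2-\frac{1+\delta}{s(1-\eta')}\ge K$. We take $G(k,q,j)$ with $q=sk$ and $j=\lfloor\eta k/2\rfloor$, where $k$ is large.

We first verify $CD(K,\infty)$. In the negative term of Lemma~\ref{lem:family}, use
\[
(\alpha_i-\beta_{i\tau})^2\le\frac{\alpha_i^2}{\eta'}+\frac{\beta_{i\tau}^2}{1-\eta'},
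\qquad
\beta_{i\tau}^2\le(1+\delta)\bar\beta^2+(1+\delta^{-1})(\beta_{i\tau}-\bar\beta)^2 .
\]
That term has $j(k-1)\le m/s$ summands, and $m\bar\beta^2\le\sum\beta_{a\tau}^2$. Hence
\[
Q\ge\Bigl(1+\frac k2-\frac j{\eta'}\Bigr)\sum_i\alpha_i^2+\Bigl(2-\frac{1+\delta}{s(1-\eta')}\Bigr)\sum_{a,\tau}\beta_{a\tau}^2+\Bigl(\frac m2-\frac{1+\delta^{-1}}{1-\eta'}\Bigr)V(\beta).
\]
The second coefficient is at least $K$, and the first and third tend to infinity with $k$. So $CD(K,\infty)$ holds for large $k$.

Now let $f$ be given by $\beta\equiv1$ and $\alpha\equiv-\eta/(1-\eta)$. As $k\to\infty$ we have $k=o(m)$, so each of $d$, $\sum f_v$ and $\sum f_v^2$ is $(1+o(1))m$. The equality case of Lemma~\ref{lem:family} gives
\[
\frac{Q(f)}{m}\longrightarrow\frac{1}{s\eta}\cdot\frac{\eta^2}{(1-\eta)^2}+2-\frac{1}{s(1-\eta)^2}=K_1 .
\]
For large $k$, then, $Q(f)\le(K+\varepsilon)\sum f_v^2$ and $(\sum f_v)^2\ge(1-\varepsilon)d\sum f_v^2$. Lemma~\ref{lem:Q} yields the bound on $K'$.

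If $3\varepsilon<2-K$, this bound excludes $CD(0,d)$. Together with (\ref{eq:trivial}) this proves the last sentence of the theorem.
\end{proof}

\section{Graphs of degree at most four}\label{sec:four}

\begin{theorem}
If $d\le4$, a $d$-regular graph which satisfies $CD(0,\infty)$ satisfies $CD(0,d)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:raise}, a counterexample of smaller degree would give one of degree four. So let $d=4$. Fix a vertex $x$, write $N=\{1,2,3,4\}$, and let $L$ be the graph induced on $N$. Call the sets $B_u$ of size at least two \emph{blocks}, counted with multiplicity. A vertex $v\in N$ lies in at most $3-t_v$ blocks.

We know that $Q\ge0$. We must show that $P(f)=Q(f)-\frac12(\sum f_v)^2$ is non-negative. In the notation of (\ref{eq:EB}),
\begin{align}
P(f)&=\frac12\sum_vt_vf_v^2+\sum_{\{v,w\}}\Bigl(c_{vw}-\frac12\Bigr)(f_v-f_w)^2\label{eq:P1}\\
&=\frac12\sum_vt_vf_v^2+2\sum_{vw\in L}(f_v-f_w)^2+\sum_{\text{blocks }B}E_B(f)-E_N(f).\label{eq:P2}
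\end{align}
We will use the elementary bounds
\begin{equation}\label{eq:elem}
E_B(f)\ge(f_v-f_w)^2\quad(v,w\in B),\qquad E_N(f)\le2\sum_v(f_v-f_z)^2\quad(z\in N).
\end{equation}
The argument has three steps.

\medskip\noindent{\bf Step 1.} We set aside three situations in which $P\ge0$.
\begin{itemize}
\item[(a)] \emph{The graph $L$ is regular.} This is the setting of \cite{BPS26}. The constant vector is an eigenvector of $Q$ with eigenvalue at least $2$, so $Q\ge0$ implies $P\ge0$.
\item[(b)] \emph{All $c_{vw}$ are positive.} Then they are all at least $1/2$, and (\ref{eq:P1}) applies.
\item[(c)] \emph{There is a $4$-cycle on $N$ each of whose sides is an edge of $L$ or lies in a block, with different blocks used for different sides.} The sum of $(f_v-f_w)^2$ over the sides of a $4$-cycle is at least the sum over its diagonals, and hence at least $E_N(f)$. Now use (\ref{eq:P2}) and (\ref{eq:elem}).
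\end{itemize}
From now on we assume that none of these holds. In particular every block has size two or three.

\medskip\noindent{\bf Step 2.} We record what we need from $Q\ge0$. First, $P(f)\ge0$ whenever $\sum f_v=0$. Next, let $X,Y$ partition $N$ into non-empty sets. Write $\omega(X)=\sum_{v\in X}(2+t_v/2)$ and $c(X,Y)=\sum_{v\in X,w\in Y}c_{vw}$. Evaluating $Q$ on the function equal to $1/\omega(X)$ on $X$ and to $-1/\omega(Y)$ on $Y$ gives
\begin{equation}\label{eq:cut}
|X||Y|-c(X,Y)\le\frac{\omega(X)\omega(Y)}{\omega(X)+\omega(Y)}\,.
\end{equation}
This inequality holds at every vertex of the graph. A block of size at most three contributes at most $4/3$ to $c(X,Y)$.

It follows that \emph{every $v\in N$ with $t_v=0$ lies in at least two blocks}. Otherwise, take $X=\{v\}$. Then $\omega(X)=2$ and $\omega(Y)\le9$, so (\ref{eq:cut}) would give $5/3\le18/11$, which is false.

\medskip\noindent{\bf Step 3.} We go through the non-regular graphs $L$ on four vertices.

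\smallskip\noindent\emph{$L$ has a vertex $z$ of degree three.} Then $P\ge0$ by (\ref{eq:P2}) and (\ref{eq:elem}).

\smallskip\noindent\emph{$L$ is the triangle $123$ and an isolated vertex.} The two blocks through $4$ contribute at least $(f_4-f_z)^2+(f_4-f_{z'})^2$ for some $z,z'\in\{1,2,3\}$, possibly equal. Averaging the second bound in (\ref{eq:elem}) over $z$ and $z'$ gives $P\ge0$.

\smallskip\noindent\emph{$L$ is the path $1234$.} Write $f=(a'+a,\,b'+b,\,b'-b,\,a'-a)$ and $s=a'-b'$. Then (\ref{eq:P2}) becomes
\[
P=a^2-8ab+10b^2+a'^2+2b'^2+2s^2+\sum_BE_B(f).
\]
If a block contains $\{1,4\}$, then $P\ge5a^2-8ab+10b^2\ge0$. If a block contains $\{1,3\}$ or $\{2,4\}$, it contributes at least $(a+b\pm s)^2$. Since $(a+b\pm s)^2+2s^2\ge\frac23(a+b)^2$, we get $3P\ge5a^2-20ab+32b^2\ge0$.

Otherwise every block is an edge of $L$. Each of $2$ and $3$ lies in at most one block, so either the blocks are $\{1,2\}$ and $\{3,4\}$, or there is at most one block. In the first case $P\ge3(a-2b)^2$. The second case is impossible, since $f=(3,1,-1,-3)$ would have sum zero and $P(f)\le-1$.

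\smallskip\noindent\emph{$L$ is the path $123$ and an isolated vertex.} We show that this cannot occur. Suppose first that $c_{14}$ and $c_{34}$ are both positive. As (c) fails, $\{1,3,4\}$ is a block and the second block through $4$ is $\{2,4\}$. But then (b) holds. So by symmetry we may assume $c_{34}=0$. Since $2$ lies in at most one block, $\{1,4\}$ is a block.

If $c_{24}=0$, then $\{1,4\}$ is a block twice, and the only other possible block is $\{2,3\}$. Then $f=(1,-2,-2,3)$ has sum zero and $P(f)=-7/2$, a contradiction. So $c_{24}>0$. Moreover $c_{13}=0$, since otherwise the cycle $4132$ would satisfy (c).

We now use the curvature at the vertex $3$. Its neighbors are $x$, $2$ and two further vertices $y,y'$. As $c_{13}=c_{34}=0$, neither $y$ nor $y'$ is adjacent to $1$ or to $4$. The neighbors of $2$ are $x,1,3$ and a vertex $u$. This $u$ is adjacent to $4$ because $c_{24}>0$, so $u\notin\{y,y'\}$. Thus there are no edges between $X=\{x,2\}$ and $Y=\{y,y'\}$. Apart from $3$, only $u$ can have neighbors in both sets, and $u$ is not adjacent to $x$. At the vertex $3$ we therefore have $c(X,Y)\le4/3$, $\omega(X)=5$ and $\omega(Y)\le5$. Now (\ref{eq:cut}) gives $8/3\le5/2$, a contradiction.

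\smallskip\noindent\emph{$L$ has the single edge $12$.} Call a block \emph{crossing} if it meets both $\{1,2\}$ and $\{3,4\}$. By (\ref{eq:cut}) we have $c(\{1,2\},\{3,4\})\ge16/9$, so there are at least two crossing blocks.

We claim that every vertex lies in a crossing block. By symmetry it suffices to consider $4$ and $2$. If $4$ lies in none, then $\{3,4\}$ is a block twice, and $3$ lies in at least four blocks, which is too many. If $2$ lies in none, then $1$ lies in two crossing blocks and in no other block. In that case $c_{12}=2$, $c_{23}=c_{24}=0$ and $c_{13}+c_{14}\le8/3$. For $f=(1,8,-6,-6)$, formula (\ref{eq:Q}) then gives
\[
Q(f)\le\tfrac52\cdot65+2\cdot72+49+\tfrac23\cdot49-2\cdot196<0 .
\]
This proves the claim.

A bipartite graph with two vertices on each side and no isolated vertex has a perfect matching. So after relabeling there are blocks $B\supseteq\{1,3\}$ and $B'\supseteq\{2,4\}$, necessarily different. As (c) fails, no third block contains $\{3,4\}$. As (b) fails, $B$ and $B'$ do not both contain $\{3,4\}$.

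Suppose that one of them does, say $B=\{1,3,4\}$. The second block through $3$ does not contain $4$. It does not contain $2$ either, as (b) fails. So it is $\{1,3\}$. Now $c_{13}\ge5/3$ and $c_{12}\ge2$, and $c_{23}$ is the only vanishing coefficient. By (\ref{eq:P1}),
\[
P\ge(f_1-f_2)^2+(f_1-f_3)^2-\tfrac12(f_2-f_3)^2\ge0 .
\]

Suppose finally that no block contains $\{3,4\}$. There are two blocks through $3$ and two others through $4$, and all four meet $\{1,2\}$. Each of $1$ and $2$ lies in at most two blocks. Hence there are no other blocks, these four are pairs, and every vertex lies in exactly two of them. As (b) fails, they are $\{1,3\}$ twice and $\{2,4\}$ twice. Then $f=(1,-1,3,-3)$ has sum zero and $P(f)=-15$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Dimension and blow-ups}\label{sec:blow}

Although $CD(0,d)$ does not follow from non-negative curvature, it can be expressed in terms of curvature alone. For an integer $M\ge2$, the \emph{blow-up} $G^{(M)}$ has vertex set $V(G)\times\{1,\dots,M\}$, with $(x,i)\sim(y,j)$ whenever $x\sim y$.

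\begin{theorem}
Let $G$ be $d$-regular. Then $G^{(M)}$ satisfies $CD(0,\infty)$ if and only if $G$ satisfies $CD\bigl(0,\frac{Md}{M-1}\bigr)$. Consequently, $G$ satisfies $CD(0,d)$ if and only if all its blow-ups satisfy $CD(0,\infty)$.
\end{theorem}

\begin{proof}
Let $Q$, $t_v$ and $c_{vw}$ refer to a vertex $x$ of $G$, and let $Q^{(M)}$ be the local form of $G^{(M)}$ at $(x,1)$. Put
\[
c_{vv}=\sum_{u\in N_2:\ v\in B_u}\frac2{|B_u|},\qquad\gamma=\frac{2(M-1)}{Md}\,.
\]
Counting the neighbors of $v$ other than $x$ gives $\sum_{w\in N}c_{vw}=2(d-1)$, where the term $w=v$ is included.

In the blow-up, the edge from $(x,1)$ to $(v,i)$ lies in $Mt_v$ triangles. Two distinct neighbors $(v,i)$ and $(w,j)$ have coefficient $c_{vw}+\gamma$, where $\gamma$ accounts for the other copies of $x$. Write a function on the neighbors as $f_v+g_{v,i}$ with $\sum_ig_{v,i}=0$. The cross terms in (\ref{eq:Q}) vanish. The coefficient of $\sum_ig_{v,i}^2$ is
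\[
2+\frac{Mt_v}2+M\sum_{w\in N}(c_{vw}+\gamma-1)=M\Bigl(d+\frac{t_v}2\Bigr)>0 .
\]
The remaining part of $Q^{(M)}$ is
\[
M\sum_v\Bigl(2+\frac{Mt_v}{2}\Bigr)f_v^2+M^2\sum_{\{v,w\}}(c_{vw}+\gamma-1)(f_v-f_w)^2
=M^2\Bigl(Q(f)-\gamma\Bigl(\sum_vf_v\Bigr)^2\Bigr).
\]
By Lemma~\ref{lem:Q}, this is non-negative for all $f$ exactly when $CD(0,2/\gamma)$ holds at $x$. Letting $M\to\infty$ gives the second statement.
\end{proof}

For instance, by Theorem~\ref{thm:six} the graph $G_6^{(M)}$ has non-negative curvature exactly when $M\le64$.

One question is left unanswered. We do not know the least degree of a regular graph which satisfies $CD(0,\infty)$ and has no finite dimension at all. By Theorems~\ref{thm:main} and~\ref{thm:infinite}, it lies between $5$ and $15$.

\end{document}
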